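# Nested vortex-ring quantum droplets in a radially periodic potential: all-time stability and the trapping capacity

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that one sufficiently deep radially periodic potential supports stable stationary quantum droplets (QDs) built of arbitrarily many concentric vortex rings. The model is the two-dimensional (2D) Gross-Pitaevskii (GP) equation with the Lee-Huang-Yang (LHY) nonlinearity. The winding numbers (WNs) $S_j$ of rings with radii $r_j$ may be chosen independently, with either sign, provided that $|S_j|\le vr_j$. Here $v$ is any constant below $v_*=(\sqrt2\,e^{-1/12}/3)^{1/2}\approx0.659$. The rings may occupy adjacent troughs, and the potential may contain weak static disorder. An energy barrier preserves all the WNs for all times. Neither the barrier nor the required depth depends on the number of rings or on their radii. For local energy minimizers, the constant $v_*$ is shown to be optimal in the deep-lattice limit. A similar upper bound, with constant $0.691$, is derived for axisymmetric vortices in lattices of any depth and period.

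## I. Introduction

QDs are self-bound states of binary Bose-Einstein condensates, in which the LHY correction balances the mean-field attraction [1,2]. In 2D free space they can carry vorticity, but stability then requires a norm which grows quickly with the WN [3].

Radial lattices [4] offer a way around this restriction. Liu *et al.* [5] found numerically that their circular troughs hold narrow vortex QDs with high WNs, and tabulated the largest WN for the first few troughs. They also followed complexes of two and three nested rings up to $t=10^4$, and proposed them for data storage. Later simulations produced five nested rings with hidden vorticity in a related model [6], and stable vortex QDs with WNs up to 12 in a single annular well [7]. Concentric dipolar vortices [8] and Josephson vortices between coupled rings [9] have been simulated too.

The closest rigorous results known to us concern different settings. They include Ginzburg-Landau local minimizers with prescribed degree [10,11], and the 1D reduction and stable ground states of the cubic GP equation in one tight toroidal trap [12]. None of these works shows that nested QDs with different WNs exist as stationary states, or that they keep their WNs forever. The main obstacle is that the coupling energy grows with the total length of the rings, while the energy needed for one phase slip does not. A global perturbation argument would therefore require a deeper lattice for each larger pattern.

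The aim here is to remove this obstacle by comparing energies locally. Theorem 1 gives stable nested states with any number of rings in one fixed lattice. Theorems 2 and 3 bound the WN which a trough can hold. All the results are analytical.

Section II formulates the model, and Sec. III derives the quasi-1D estimates. Nested states are constructed in Sec. IV, and the trapping capacity is found in Sec. V. Section VI states the conclusions and their limits.

## II. The model

For equal wave functions of the two components, the scaled GP equation is [2,5]

$$
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+[V(r)+V_1(\mathbf r)]\Psi+\mathcal N(\Psi),\qquad V=V_0\cos^2(\pi r/D),
\tag{1}
$$

where $\mathcal N(z)=|z|^2\ln(|z|^2)\,z$. The bounded real function $V_1$ represents imperfections of the lattice, and Ref. [5] corresponds to $V_1=0$. The norm and energy are

$$
N=\int|\Psi|^2,\qquad E=\int\left[\tfrac12|\nabla\Psi|^2+(V+V_1)|\Psi|^2+F(|\Psi|^2)\right],\qquad F(n)=\tfrac12n^2\left(\ln n-\tfrac12\right).
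$$

The nonlinearity is $C^1$ with polynomial growth, and $F(n)\ge-n$. Hence every input in $H^1(\mathbb R^2)$ generates a unique global solution, which is continuous in $H^1$ and conserves $N$ and $E$ [13] (see Ref. [14] for free space). Stationary states with chemical potential $\mu$ are critical points of $G=E-\mu N$. We call a state *energetically stable* if it is a local minimizer of $E$ in $H^1$ at fixed $N$.

Trough $j$ is the region $(j-1)D<r<jD$, with its bottom at $r_j=(j-\frac12)D$. In this trough we use

$$
x=r-r_j,\qquad y=x/w,\qquad s=r_j\theta,\qquad \omega=\frac\pi D\sqrt{2V_0},\qquad w=\omega^{-1/2}.
$$

Fix a smooth even cutoff $0\le\zeta(x)\le1$, equal to 1 for $|x|\le D/8$ and to 0 for $|x|\ge D/4$. Define

$$
\chi(x)=\zeta(x)e^{-y^2/2},\qquad \chi_j(r)=\sqrt{r_j/r}\,\chi(r-r_j),\qquad m=\int\chi^2dx=\sqrt\pi\,w\,[1+O(w)].
$$

The chemical potential is written as $\mu=\mu_0+\nu$, where

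$$
\mu_0=\frac1m\int\left[\tfrac12\chi'^2+V_0\sin^2(\pi x/D)\chi^2\right]dx=\frac\omega2+O(1).
$$

Every $\Psi\in H^1$ has a unique decomposition

$$
\Psi=P+Z,\qquad P=\sum_jA_j(s)\chi_j(r),\qquad \int Z\chi_j\,\frac{dr}{r}=0\quad\text{for all }j\text{ and almost all }\theta .
\tag{2}
$$

The amplitudes $A_j$ are $H^1$ functions on circles, and $\sum_j\|A_j\|_{H^1}^2\le C_w\|\Psi\|^2_{H^1}$. Thus each $A_j$ is continuous, and $\sup_s|A_j|\to0$ as $j\to\infty$. Convergence of $\Psi$ in $H^1$ implies convergence of $A_j(s)$ uniformly in $j$ and $s$. If $A_j$ has no zeros, its degree $S_j$ is called the WN of ring $j$.

Below, the positive constants $c$ and $C$ never depend on $V_0$, on the trough number, or on the pattern of rings.

## III. Analytical results for narrow rings

### A. Uniform rings and the critical velocity

Averaging over the Gaussian profile gives

$$
f(n)=\frac1{\sqrt\pi}\int F(ne^{-y^2})\,dy=\frac{n^2(\ln n-\frac34)}{2\sqrt2},\qquad f'=\frac{n(\ln n-\frac14)}{\sqrt2},\qquad f''=\frac{\ln n+\frac34}{\sqrt2}.
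\tag{3}
$$

The effective 1D functional of trough $j$ is

$$
g_j[A]=\oint\left[\tfrac12|A'|^2+f(|A|^2)-\nu_j|A|^2\right]ds,\qquad \nu_j=\nu+\frac1{8r_j^2}.
\tag{4}
$$

The constants in Eq. (3) differ from those in the 1D equation of Ref. [5]. The compressibility $f''$ changes sign at the peak density $e^{-3/4}\approx0.472$, close to the lower stability boundary $0.48$ computed there.

A continuous wave (CW) $\sqrt n\,e^{ius}$ on a straight line satisfies $f'(n)+u^2/2=\nu$, and its squared sound speed is $nf''(n)$. For $\nu>\nu_{\min}=-e^{-3/4}/\sqrt2$, define $n_c(\nu)>e^{-3/4}$ and the Landau velocity $v_c(\nu)$ by

$$
f'(n_c)+\tfrac12n_cf''(n_c)=\frac{n_c(12\ln n_c+1)}{8\sqrt2}=\nu,\qquad v_c^2=n_cf''(n_c).
\tag{5}
$$

Both quantities increase with $\nu$. For $|u|<v_c(\nu)$, the CW relation has exactly one root $n>n_c(\nu)$. At $\nu=0$ one has $n_c=e^{-1/12}$, and

$$
v_*^2\equiv v_c^2(0)=\frac{\sqrt2}{3}e^{-1/12}=\max_{n>0}\,\min\{nf''(n),\,-2f'(n)\}.
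\tag{6}
$$

The last equality holds because $nf''\le v_*^2$ for $n\le e^{-1/12}$, and $-2f'\le v_*^2$ for $n\ge e^{-1/12}$.

### B. Elimination of the radial coordinate

Put $\varepsilon=w+\|V_1\|_\infty$, $\|Z\|_\omega^2=\int(|\nabla Z|^2+\omega|Z|^2)$, and $m_j=r_j^2\int\chi^2r^{-2}dx=m[1+O(w)]$. A *unit arc* means an arc of length at most 1.

**Lemma 1.** *Suppose that $|\nu|$, $\|V_1\|_\infty$ and all $|A_j|$ are bounded by $B$, and that $V_0$ is large enough, depending on $B$ and $D$.*

*(a) The following bound holds:*

$$
G(P+Z)\ge\sum_j\left(m_jg_j[A_j]-C\varepsilon m\oint|A_j|^2ds\right)+c\|Z\|_\omega^2 .
$$

*(b) For given $A=(A_j)$, the function $Z\mapsto G(P+Z)$ has a unique critical point $Z_A$. It is the minimum, whose value we denote by $\mathcal G[A]$.*

*(c) On every unit disc, $\int(|\nabla Z_A|^2+\omega|Z_A|^2)\le Cw^3$.*

*(d) Let $\tilde A$ obey the same bound and differ from $A$ only in trough $j$, on a set covered by $k$ unit arcs. Then*

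$$
\mathcal G[\tilde A]-\mathcal G[A]\le m_j\left(g_j[\tilde A_j]-g_j[A_j]\right)+C\varepsilon mk .
$$

*Proof.* Let $H_r=-\frac12(\partial_r^2+r^{-1}\partial_r)+V$ and $h_j=(H_r+V_1-\mu)\chi_j$. Let $\gamma=e^{-y^2/4}$ for $|x|\le D/4$, and $\gamma=0$ elsewhere. We use the identity

$$
H_r(r^{-1/2}b)=r^{-1/2}\left(-\tfrac12b''+Vb-\frac b{8r^2}\right)
\tag{7}
$$

and the expansion $V=\frac12\omega^2x^2+O(y^4)$. They give $|h_j|\le C\gamma$ and, together with Eq. (3),

$$
G(P)=\sum_j\left(m_jg_j[A_j]+\oint e_j(s,A_j(s))\,ds\right),\qquad |e_j|\le C\varepsilon m|A_j|^2 .
\tag{8}
$$

The weight $dr/r$ in Eq. (2) eliminates the cross term in the azimuthal kinetic energy. Therefore

$$
G(P+Z)-G(P)=q(Z)+2\,\mathrm{Re}\int Z^*\sum_jA_jh_j+\int\left[F(|P+Z|^2)-F(|P|^2)\right],
\tag{9}
$$

where $q(Z)=\int[\frac12|\nabla Z|^2+(V+V_1-\mu)|Z|^2]$.

For large $V_0$, in every trough and for almost every $\theta$,

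$$
\int\left(\tfrac12|\partial_rZ|^2+V|Z|^2\right)r\,dr\ge\omega\int|Z|^2r\,dr .
$$

Otherwise, take normalized counterexamples with $V_0\to\infty$ and write them in the variable $y$. Locally, $r/r_j\to1$ and $V/\omega\to y^2/2$. The bound $V/\omega\ge y^2/5$ prevents any loss of norm. A subsequence thus converges to a normalized function which is orthogonal to $e^{-y^2/2}$ and has harmonic-oscillator energy at most 1. This is impossible, since the first excited level is $3/2$.

Applying this inequality to three quarters of the kinetic and lattice terms in $q$, we obtain

$$
q(Z)-\int|Z|^2\ge\tfrac18\|Z\|_\omega^2 .
\tag{10}
$$

The Hessian of $z\mapsto F(|z|^2)$ has eigenvalues $2n\ln n$ and $6n\ln n+4n$, with $n=|z|^2$. Both exceed $-2$, so $F(|z|^2)+|z|^2$ is convex. By Eq. (10), the right-hand side of Eq. (9) is strongly convex in $Z$, which proves (b).

The same convexity bounds Eq. (9) from below by $\frac18\|Z\|^2_\omega-2\int|\Theta||Z|$. Here $\Theta=\sum_jA_jh_j+\mathcal N(P)$, and $|\Theta|\le C\gamma|A_j|$ in trough $j$. Young's inequality and Eq. (8) give (a).

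For (c) we use an exponential weight of Agmon's type [15]. Let $\varrho(r)$ be continuous, with $\varrho(0)=0$, equal to $r_j$ for $|r-r_j|\le D/4$, and linear in between. The map $\Pi:(r,\theta)\mapsto(\varrho(r),\theta)$ is Lipschitz and moves points by at most $D/4$. For a disc centered at $\mathbf r_0$, put $W=\exp(-|\Pi(\mathbf r)-\mathbf r_0|)$.

This weight satisfies $|\nabla W|\le CW$ and does not depend on $r$ on the support of $\chi_j$. Hence $WZ_A$ and $W^2Z_A$ obey the orthogonality condition in Eq. (2). Testing the equation for $Z_A$ with $W^2Z_A$, and using convexity again, yields

$$
q(WZ_A)-\int W^2|Z_A|^2-\tfrac12\int|\nabla W|^2|Z_A|^2\le\int W^2|\Theta||Z_A| .
$$

By Eq. (10), $\|WZ_A\|_\omega^2\le C\omega^{-1}\int W^2\gamma^2\le Cw^3$, which proves (c).

Let $T$ be the part of the annulus $|x|\le D/4$ lying over a unit arc. Part (c) and the Cauchy-Schwarz and Sobolev inequalities give

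$$
\int_T\left(\gamma|Z_A|+|Z_A|^p\right)\le C_pw^3,\qquad p\ge2 .
\tag{11}
$$

To prove (d), use $Z_A$ as a trial function for $\tilde A$. The integrand of Eq. (9) changes only on $k$ sets of the form $T$, and there by at most $C(\gamma|Z_A|+|Z_A|^2+|Z_A|^5)$. Equations (8) and (11) give (d). ∎

### C. Local relaxation of a deformed ring

Fix $\nu_{\min}<\nu<0$ and $0<v<v_c(\nu)$. A *pattern* is a finite set $J$ of filled troughs, together with integers $S_j$ such that

$$
|S_j|\le vr_j,\qquad j\in J.
$$

We require $J$ to contain the finitely many inner troughs with $\nu_j\ge0$. There are none if $\nu<-1/(2D^2)$.

For $j\in J$, let $\rho_j^2>n_c(\nu_j)$ be the root of $f'(\rho_j^2)+S_j^2/(2r_j^2)=\nu_j$. For $j\notin J$, put $\rho_j=0$. Given $0<d<1$, define

$$
\mathcal K=\left\{\Psi\in H^1:\ \big||A_j(s)|-\rho_j\big|\le d\ \text{ for all }j,s;\quad A_j\text{ has WN }S_j\text{ for }j\in J\right\}.
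\tag{12}
$$

In a filled trough, write $A=\rho e^{i\varphi}$ and put $I=\rho_j^2S_j/r_j$. As in the theory of phase slips [16], we complete the square at fixed current $I$. Since $\oint\varphi'ds=2\pi S_j$,

$$
g_j[A]=\text{const}+X[A],\qquad X[A]=\oint\left[\tfrac12\rho'^2+U(\rho)+\tfrac12\rho^2b^2\right]ds,\qquad b=\varphi'-\frac I{\rho^2}.
\tag{13}
$$

Here $U(\rho)=f(\rho^2)-\nu_j\rho^2-I^2/(2\rho^2)$, shifted by a constant so that $U(\rho_j)=0$. The CW $\rho_je^{iS_j\theta}$ has $X=0$.

One has $\rho^3U'=I^2-\Phi(\rho^2)$, where $\Phi(n)=2n^2[\nu_j-f'(n)]$. Furthermore, $\Phi(\rho_j^2)=I^2$, and Eq. (5) shows that $\Phi'<0$ for $n>n_c(\nu_j)$. The pair $(\nu_j,S_j/r_j)$ ranges over a compact set on which $|S_j|/r_j<v_c(\nu_j)$. Hence, for all small $d$ and uniformly in the pattern,

$$
c(\rho-\rho_j)^2\le U(\rho)\le C(\rho-\rho_j)^2,\qquad(\rho-\rho_j)U'(\rho)\ge0\qquad\text{for }|\rho-\rho_j|\le2d .
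\tag{14}
$$

In an empty trough $\nu_j\le-c$, so Eq. (14) holds as well, with $U=f(\rho^2)-\nu_j\rho^2$. From now on $d$ is fixed this small, with $\rho_j>2d$ for $j\in J$.

**Lemma 2.** *There is $\kappa>0$, depending only on $D,\nu,v,d$, with the following property. Let $A$ satisfy the conditions (12) for trough $j$, with $\big||A|-\rho_j\big|=d$ at some point. Then some $\tilde A$ satisfies the same conditions, differs from $A$ only on a set covered by $k\ge1$ unit arcs, and obeys $g_j[\tilde A]\le g_j[A]-\kappa k$.*

*Proof.* Place the point at $s=0$, and let $|s|$ denote the distance from it along the circle. Take a large integer $\ell\ge2/d$.

*The amplitude.* With $\rho=|A|$, define

$$
\tilde\rho=\rho_j+\operatorname{sgn}(\rho-\rho_j)\min\{|\rho-\rho_j|,\ |s|/\ell\}.
$$

The set $\Sigma$ on which $\tilde\rho\ne\rho$ lies in $|s|<\ell$. Let $\Sigma_0$ be its part in $|s|\le\frac12$.

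On the arc $|s|\le\frac12$, the function $(|\rho-\rho_j|-1/\ell)_+$ vanishes outside $\Sigma_0$, and it is at least $d/2$ at $s=0$. The 1D Sobolev inequality and Eq. (14) give

$$
\int_{\Sigma_0}\left[\tfrac12\rho'^2+U(\rho)\right]ds\ge\tau ,
$$

with $\tau>0$ independent of $\ell$. On $\Sigma$ we have $\tilde\rho'^2=\ell^{-2}$ and $U(\tilde\rho)\le U(\rho)$. On $\Sigma_0$ we also have $U(\tilde\rho)\le C\ell^{-2}$. Thus replacing $\rho$ by $\tilde\rho$ lowers $\oint[\frac12\rho'^2+U]\,ds$ by at least $\tau-C/\ell$.

In an empty trough, take $\tilde A=A\tilde\rho/\rho$, with $\tilde A=0$ where $A=0$. The phase part of the kinetic energy does not increase. For large $\ell$ the gain is at least $\tau/2$, with $k=2\ell$.

*A filled trough with large mean excess energy.* Let $L=2\pi r_j$. If $X[A]\ge\tau\ell^{-4}L$, replace $A$ by the CW. The gain is $X[A]$, and $k\le L+1\le CL$.

*A filled trough with small mean excess energy.* Suppose that $X[A]<\tau\ell^{-4}L$. Since $X[A]\ge\tau$, we have $L>\ell^4$. Outside $\Gamma=\{|s|\le\ell\}$ there are at least $L/(2\ell^3)$ disjoint arcs of length $\ell^3$. One of them, $\Gamma'$, contributes at most $2\tau/\ell$ to $X[A]$.

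We relax the phase on $\Gamma$ and move the leftover full turns to $\Gamma'$, in the spirit of the cut-and-paste arguments for Frenkel-Kontorova chains [17]. Set

$$
\tilde\varphi'=\frac I{\tilde\rho^2}+\alpha\ \text{ on }\Gamma,\qquad\tilde\varphi'=\varphi'+\frac{2\pi p}{\ell^3}\ \text{ on }\Gamma',\qquad\tilde\varphi'=\varphi'\ \text{ elsewhere}.
$$

The constant $|\alpha|\le\pi/(2\ell)$ and the integer $p$ are chosen so that $\int_\Gamma(\varphi'-\tilde\varphi')\,ds=2\pi p$. With a suitable constant phase, $\tilde A=\tilde\rho e^{i\tilde\varphi}$ coincides with $A$ outside $\Gamma\cup\Gamma'$. It has the same WN.

Let $X_\Gamma=\frac12\int_\Gamma\rho^2b^2ds$. The Cauchy-Schwarz inequality gives $p^2\le C(\ell^2+\ell X_\Gamma)$. On $\Gamma$, the last term of Eq. (13) changes by at most $-X_\Gamma+C/\ell$. On $\Gamma'$, it changes by at most $2\tau/\ell+Cp^2/\ell^3$. Altogether, for a large fixed $\ell$,

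$$
X[\tilde A]-X[A]\le-\tau+\frac C\ell-\left(1-\frac C{\ell^2}\right)X_\Gamma\le-\frac\tau2 ,
$$

with $k=2\ell+\ell^3$. In each of the three cases, the gain divided by $k$ is bounded below by a positive constant. ∎

## IV. Multi-ring (nested) vortex quantum droplets

**Theorem 1.** *Fix $D>0$, $\nu_{\min}<\nu<0$, $0<v<v_c(\nu)$, and a small $d>0$. There are positive constants $V_*$, $\varepsilon_*$ and $\Delta$, depending only on these four numbers, such that the following holds for $V_0\ge V_*$, $\|V_1\|_\infty\le\varepsilon_*$, and every pattern.*

*(i) The functional $G$ attains its minimum $G_{\min}$ on $\mathcal K$. The minimizers form a compact set $\mathcal M$ in the interior of $\mathcal K$. They are energetically stable stationary states with $\mu=\mu_0+\nu$. For $j\in J$, each of them has no zeros on the circle $r=r_j$, and its phase winds $S_j$ times around this circle.*

*(ii) Every solution of Eq. (1) with $\Psi(0)\in\mathcal K$ and $G(\Psi(0))<G_{\min}+\Delta w$ stays in $\mathcal K$ for all $t$. In particular, all its WNs are conserved.*

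*(iii) The set $\mathcal M$ is orbitally stable in $H^1(\mathbb R^2)$: a solution which starts sufficiently close to $\mathcal M$ remains within any prescribed distance of it for all $t$.*

*Proof. Existence.* The set $\mathcal K$ contains the Gaussian state

$$
P_*=\sum_{j\in J}\rho_je^{iS_j\theta}\chi_j(r).
$$

It is weakly closed, because weak convergence in $H^1$ implies uniform convergence of each $A_j$.

In empty troughs, Eq. (14) gives $g_j[A]\ge c\|A\|_{H^1}^2$ whenever $|A|\le2d$. For small $\varepsilon$, this absorbs the error term in Lemma 1(a). Since $J$ is finite, $G$ is bounded below on $\mathcal K$, and minimizing sequences are bounded in $H^1$.

Let such a sequence $\Psi_l$ converge weakly and almost everywhere to $\Psi\in\mathcal K$, and put $Y_l=\Psi_l-\Psi$. The Brezis-Lieb lemma [18] gives

$$
G(\Psi_l)=G(\Psi)+G(Y_l)+o(1).
$$

The amplitudes of $Y_l$ tend to zero uniformly in the filled troughs, and are at most $2d$ in the empty ones. Lemma 1(a) then yields $G(Y_l)\ge c_w\|Y_l\|_{H^1}^2-o(1)$, with $c_w>0$. As $G(\Psi)\ge G_{\min}$, we conclude that $Y_l\to0$ in $H^1$. Thus every minimizing sequence has a subsequence converging to a minimizer, and $\mathcal M$ is nonempty and compact.

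*The barrier.* If all the inequalities in Eq. (12) are strict, then $\Psi$ is an interior point of $\mathcal K$. On the boundary, therefore, Lemma 2 applies in some trough $j$. The modified amplitudes $\tilde A$ again belong to a state in $\mathcal K$, so $\mathcal G[\tilde A]\ge G_{\min}$. By Lemma 1(b,d),

$$
G(\Psi)\ge\mathcal G[A]\ge\mathcal G[\tilde A]+(m_j\kappa-C\varepsilon m)k\ge G_{\min}+\tfrac12\kappa w\qquad\text{on }\partial\mathcal K,
\tag{15}
$$

once $\varepsilon$ is below a constant independent of the pattern. We take $\Delta=\kappa/2$.

It follows that the minimizers are interior points. They are thus local minimizers of $G$, so they are stationary and energetically stable. A solution leaving $\mathcal K$ would have to cross $\partial\mathcal K$, which Eq. (15) and the conservation of $G$ forbid. This proves (ii).

*Orbital stability.* We follow Cazenave and Lions [19]. If (iii) failed, there would be inputs approaching $\mathcal M$ and times $t_l$ at which the corresponding solutions are a fixed distance away from $\mathcal M$. By (ii), the states at times $t_l$ form a minimizing sequence in $\mathcal K$. A subsequence converges to a point of $\mathcal M$, a contradiction.

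*The phase on the circles.* A minimizer has $Z=Z_A$. Consider a disc of radius $2w$ centered on the circle $r=r_j$, and rescale lengths by $w$. The coefficient $w^2(V+V_1-\mu)$ is bounded there. By Lemma 1(c), every $L^p$ norm of $\Psi$ with $p<\infty$ is bounded on the rescaled disc. Interior elliptic estimates give $|\nabla\Psi|\le C/w$, and hence $|\partial_rZ|\le C/w$, for $|x|\le w$.

Lemma 1(c) and the trace inequality in the azimuthal direction give $\int_{|x|<w}|Z|^2dx\le Cw^4$ for every $\theta$. These two bounds imply

$$
|\Psi(r_j,\theta)-A_j(r_j\theta)|=|Z(r_j,\theta)|\le Cw .
$$

Since $|A_j|\ge\rho_j-d>d$, the functions $\Psi(r_j,\cdot)$ and $A_j$ have the same degree for large $V_0$. ∎

The theorem has three direct consequences.

- **Josephson vortices.** If neighboring rings have different WNs, the stationary state is not axisymmetric. It has zeros between the rings, with net charge $S_{j+1}-S_j$, cf. Ref. [9].
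- **Storage capacity.** Filling the first $K$ troughs produces at least $\prod_{j\le K}vr_j\ge(vD/2)^KK!$ distinct stable patterns. One lattice therefore stores at least $K\log_2K-O(K)$ bits in $K$ rings, for arbitrarily large $K$.
- **Explicit inputs.** Lemma 1(a) and Eqs. (8) and (13) give $G(P_*)-G_{\min}\le C\varepsilon w\sum_{j\in J}r_j$. If $\varepsilon\sum_{j\in J}r_j$ is small, the Gaussian input $P_*$ itself keeps its WNs forever.

## V. The trapping capacity of the troughs

In this section $V_1=0$, and $H=-\frac12\nabla^2+V$. Let $\Psi$ be energetically stable. By elliptic regularity it is of class $C^2$ and vanishes at infinity.

Denote by $Q(Y)$ the coefficient of $t^2$ in $G(\Psi+tY)$. This form is nonnegative when $\mathrm{Re}\int\Psi^*Y=0$, which is a single linear constraint. Consequently, *two perturbations with disjoint supports cannot both have $Q<0$.*

### A. Deep lattices

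Since $v_c(\nu)\to v_*$ as $\nu\to0$, Theorem 1 realizes every slope $v<v_*$. The next result shows that no larger slope is possible in the deep-lattice limit. It assumes no symmetry and places no condition on the other troughs.

**Theorem 2.** *For any $D,a,\delta>0$ there are $V_*$ and $R$ with the following property. Let $V_0\ge V_*$, and let an energetically stable state have $|A_j|\ge a$ all along a trough with $r_j\ge R$. Then $|S_j|\le(v_*+\delta)r_j$.*

*Proof. Uniform bounds.* The functions $\chi_i$ have disjoint supports, and $Q(\chi_i)/\int\chi_i^2\to-\nu$ as $i\to\infty$. Hence $\nu\le0$.

Put $\Xi=w^2+\sum_i\chi_i$. The estimates in the proof of Lemma 1, taken at $\nu=0$, show that in trough $i$

$$
(H-\mu_0+\Lambda)\Xi\ge\Lambda\chi_i-C+y^2/5 .
$$

The right-hand side is at least 1 for a large constant $\Lambda$, independent of $V_0$. Let $M$ be the maximum of $|\Psi|/\Xi$. At the point where it is attained, the stationary equation gives

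$$
0<M\le(H-\mu_0+\Lambda)|\Psi|\le(\Lambda+\nu-n\ln n)\sqrt n,\qquad n=|\Psi|^2 .
$$

Thus $\nu\ge-\Lambda-1/e$ and $|\Psi|\le C$. Lemma 1 applies, and $Z=Z_A$.

*The 1D limit.* Test the stationary equation with $\beta(s)\chi_j(r)$, and use Eq. (11). The result is

$$
-\tfrac12A_j''+f'(|A_j|^2)A_j-\nu_jA_j=O(w)\quad\text{in }L^1\text{ on each unit arc}.
\tag{16}
$$

In particular, the velocity $u=\mathrm{Im}(A_j'/A_j)$ is uniformly bounded. Equation (11) also shows that, for a fixed smooth $\beta$ with compact support, $Q(\beta\chi_j)/m$ differs by $O(w)$ from the corresponding quadratic term of $g_j$.

Call a point $s_0$ *good* if $Q(\beta\chi_j)\ge0$ for all $\beta$ supported in $|s-s_0|<\ell$. We claim that, for a suitable $\ell$ and all large $V_0$ and $r_j$, every good point satisfies $|u(s_0)|\le v_*+\delta/2$.

Otherwise, take counterexamples with $\ell,V_0,r_j\to\infty$, centered at $s_0=0$. By Eq. (16), a subsequence converges locally in $C^1$ to a solution $\rho e^{i\varphi}$ of the 1D equation on the whole line. It has $\nu\le0$, $a\le\rho\le C$, $|u(0)|>v_*$, and a nonnegative second variation.

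The current $I=\rho^2u$ of this solution is constant, and $\rho''=U'(\rho)$, where $U=f(\rho^2)-\nu\rho^2-I^2/(2\rho^2)$. For compactly supported variations $\sigma$ of $\rho$ and $\eta$ of $\varphi$, Eq. (13) gives

$$
\int\left[\sigma'^2+U''(\rho)\sigma^2+\rho^2\left(\eta'+2I\sigma/\rho^3\right)^2\right]ds\ge0 .
$$

Choose $\eta'=-2I\sigma/\rho^3$, and return $\eta$ to zero linearly over an arbitrarily long interval. The last term then tends to zero, so

$$
\int\left[\sigma'^2+U''(\rho)\sigma^2\right]ds\ge0\qquad\text{for all }\sigma\in H^1(\mathbb R).
\tag{17}
$$

Suppose that $\rho$ is not constant. Then $\rho'$ is a nontrivial solution of $\sigma''=U''(\rho)\sigma$. It cannot have two zeros. Indeed, its restriction to the interval between them would minimize the form (17), and would therefore solve this equation on the whole line while vanishing on an open set.

Hence $\rho$ is monotone near $\pm\infty$, so $\rho'\in L^1\cap L^\infty$. The linear equation then gives $\rho'\in H^1$. The same argument on a half-line excludes a single zero of $\rho'$.

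Thus $\rho$ connects two different zeros of $U'$. The values of $U$ at them are equal, because $\frac12\rho'^2-U$ is constant. By Rolle's theorem, $U'$ has a third zero. This is impossible, since $U'/(2\rho)=f'(n)-\nu+I^2/(2n^2)$ is strictly convex in $n=\rho^2$.

Therefore $\rho$ is constant, with $U'=0$ and $U''\ge0$. These relations read

$$
u^2=2[\nu-f'(n)]\le-2f'(n),\qquad u^2\le nf''(n).
$$

Equation (6) gives $|u|\le v_*$, which proves the claim.

Any two points which are not good lie within $2\ell$ of each other, since otherwise there would be two negative directions with disjoint supports. Consequently,

$$
2\pi|S_j|\le\oint|u|\,ds\le2\pi r_j(v_*+\delta/2)+4\ell\sup|u| .
$$

Increasing $R$ completes the proof. ∎

### B. Arbitrary depth and period

**Theorem 3.** *Let $V_0,D>0$ be arbitrary. Let $\Psi=\psi(r)e^{iS\theta}$, with real $\psi$ and $S\ne0$, be energetically stable. Write $n=\psi^2$ and $\langle h\rangle=N^{-1}\int hn$. Then*

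$$
\left(S^2-\tfrac14\right)\langle r^{-2}\rangle\le\tfrac23e^{-1/3}\approx(0.691)^2 .
\tag{18}
$$

*Proof.* As in the usual analysis of persistent currents (see, e.g., Ref. [20]), we test the lowest azimuthal mode. The perturbation $Y=\Psi(\cos\theta-2iS\sin\theta)$ belongs to $H^1$ and satisfies $\mathrm{Re}\int\Psi^*Y=0$. The stationary equation gives

$$
Q(Y)=\int\left[\left(\tfrac14-S^2\right)\frac n{r^2}+n^2(\ln n+1)\right].
$$

Since $Q(Y)\ge0$,

$$
\left(S^2-\tfrac14\right)\langle r^{-2}\rangle\le\langle n(\ln n+1)\rangle .
\tag{19}
$$

Let $E_0$ be the bottom of the spectrum of $-\frac12\partial_r^2+V$ on the whole line. Suppose that $\mu>E_0$. Then some compactly supported $b$ has a Rayleigh quotient below $\mu$. By Eq. (7), the functions $r^{-1/2}b(r-lD)$ have $Q<0$ for all large integers $l$, which is impossible. Hence $\mu\le E_0$.

Multiply the stationary equation by $\Psi^*$ and integrate. Apply Eq. (7) to $b=\sqrt r\,\psi$, which vanishes at $r=0$. This gives

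$$
\mu\ge E_0+\tfrac12\left(S^2-\tfrac14\right)\langle r^{-2}\rangle+\langle n\ln n\rangle ,
$$

and therefore

$$
\left(S^2-\tfrac14\right)\langle r^{-2}\rangle\le-2\langle n\ln n\rangle .
\tag{20}
$$

Add Eqs. (19) and (20) with weights $4/9$ and $5/9$. The right-hand side becomes $\langle n(\frac49-\frac23\ln n)\rangle$. The function being averaged has the maximum $\frac23e^{-1/3}$, attained at $n=e^{-1/3}$. ∎

By Jensen's inequality, Eq. (18) implies $S^2\le\frac14+0.478\langle r\rangle^2$. Deep lattices thus come within 5% of a slope which axisymmetric energetically stable vortices cannot asymptotically exceed at any $V_0$ and $D$.

For $S=11$, the bound requires $\langle r\rangle>15.8$, whereas the $S=11$ ring of Ref. [5] sits in the trough at $r_3=15$. The stability computed there is therefore not of the energetic type. There is no conflict, because linear stability does not require an energy minimum.

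## VI. Conclusion

A fixed deep radial lattice supports stationary nested QDs with any number of rings and independently chosen WNs $|S_j|\le vr_j$. The WNs are conserved for all times, also in the presence of weak static disorder, and the protecting barrier does not shrink as rings are added. This establishes, within the GP model, the storage scheme proposed in Ref. [5], with no limit on the number of rings. The optimal slope for energetically stable rings tends to $v_*\approx0.659$ as the lattice becomes deep.

The results have the following limits. The threshold $V_*$ is not computed, so Theorem 1 is not claimed for the depths $V_0=2$ and $4$ used in Ref. [5]. Orbital stability is proved for the set $\mathcal M$, which may contain more than one symmetry orbit, and only within the symmetric reduction (1) of the binary condensate. Theorems 2 and 3 exclude energetic stability above the stated bounds, but they do not prove dynamical instability. The long-time fate of such faster rings remains open.
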